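\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathfrak{D}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
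\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ehyp}{E^{\mathrm{hyp}}}
\newcommand{\Eell}{E^{\mathrm{ell}}}
\newcommand{\Epar}{E^{\mathrm{par}}}

\begin{document}

\title{Kronecker limit formulas for hyperbolic and elliptic Eisenstein series on $O(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Von Pippich, Schwagenscheidt and V\"olz wrote averages of Eisenstein series for $\Gamma_0(N)$, $N$ squarefree, as theta lifts of Selberg's Poincar\'e series, and described them at $s=0$ by Borcherds products. We prove the meromorphic continuation and a Kronecker limit formula for every even lattice of signature $(2,n)$, and we remove the averaging. Besides a Borcherds product, the general formula contains parabolic Eisenstein series and the lift of the conjugate of a nearly holomorphic modular form. All hyperbolic and elliptic series are holomorphic at $s=0$ if $n\equiv0,3\pmod 4$, whereas poles of arbitrarily large order occur for every other $n$. For $n\geq2$ each individual series is itself a theta lift. This fails for $n=1$, where we treat individual series for all cofinite groups by means of the resolvent kernel.
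\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even lattice of signature $(2,n)$, $n\geq1$, with quadratic form $Q$ and dual lattice $L'$. We put $V=L\otimes\Q$ and let $\Gr$ be the Grassmannian of positive definite planes in $V\otimes\R$. For $\beta\in L'/L$ and $m\in\Z+Q(\beta)$ let $L_{\beta,m}$ be the set of all $X\in L+\beta$ with $Q(X)=m$. The Eisenstein series of index $(\beta,m)$ is
\[
E_{\beta,m}(z,s)=\sum_{X\in L_{\beta,m}\setminus\{0\}}Q(X_z)^{-s},\qquad (z\in\Gr\setminus H_{\beta,m},\ \Re(s)\gg0).
\]
Here $X_z$ is the orthogonal projection of $X$ to $z$, and $H_{\beta,m}$ consists of the planes orthogonal to some non-zero $X\in L_{\beta,m}$. This set is a Heegner divisor if $m<0$, and empty otherwise. The series is called hyperbolic, parabolic or elliptic according as $m>0$, $m=0$ or $m<0$. Given a congruence subgroup $\Gamma\subset O(V)$ and $X\in V$ with $Q(X)\neq0$, we also have the individual Eisenstein series
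\[
E_X(z,s)=\sum_{Y\in\Gamma X}Q(Y_z)^{-s}.
\]
For $m\neq0$ the series $E_{\beta,m}$ is a finite sum of individual ones, and we call it averaged. A star on any of these series indicates multiplication by $2(4\pi)^{-s}\Gamma(s)$.

For $n=1$ the space $\Gr$ is the upper half-plane, with hyperbolic distance $d$, and $X$ determines a geodesic $c$ or a point $w$. Then $|Q(X)|^sE_X(z,s)$ is the value at $2s$ of
\[
\Ehyp_c(z,s)=\sum_{M\in\Gamma_c\backslash\Gamma}\cosh(d(Mz,c))^{-s}
\qquad\text{or}\qquad
\Eell_w(z,s)=\sum_{M\in\Gamma_w\backslash\Gamma}\sinh(d(Mz,w))^{-s},
\]
where $\Gamma_c$ stabilizes the oriented geodesic. The first series was continued meromorphically for closed geodesics by Jorgenson, Kramer and von Pippich \cite{JKP}. Von Pippich \cite{vP} continued the second one and proved a Kronecker limit formula for it. In \cite{PSV}, von Pippich, Schwagenscheidt and V\"olz considered the lattice of signature $(2,1)$ belonging to $\Gamma_0(N)$ with $N$ squarefree. Their main theorem identifies $E^*_{\beta,m}(z,s)$ with the regularized theta lift $\Phi$ of Selberg's Poincar\'e series \cite{Sel}
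\begin{equation}\label{eq P}
P_{\beta,m}(\tau,s)=\frac12\sum_{M\in\langle T\rangle\backslash\Mp_2(\Z)}v^se(m\tau)\e_\beta\,\big|_{k,\rho}\,M,\qquad(\tau=u+iv,\ k=1-n/2),
\end{equation}
continues it to $\C$, and shows that it is holomorphic at $s=0$ if $m\neq0$. They then express the value at $s=0$ by a Borcherds product.

V\"olz \cite{Voe} developed this approach for the groups $\Gamma_0(N)$, reaching individual series through a lift of signature $(2,2)$. In higher dimension, Kiefer \cite{Kie} studied parabolic Eisenstein series on $O(2,n)$ as theta lifts, and Klein \cite{Kle} studied hyperbolic and elliptic series on real hyperbolic space. Cogdell, Jorgenson and Smajlovi\'c \cite{CJS} obtained a Kronecker limit formula on compact K\"ahler varieties for a different, spectrally defined series. The series $E_{\beta,m}$ for a general lattice were proposed in \cite{PSV}, Remark 4.5, where it is observed that the lifting identity persists in the range of convergence.

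The aim of this work is to continue these series and to determine their behaviour at $s=0$, for all lattices and without averaging. Our first result concerns the lift.

\begin{theorem}\label{thm lift}
\begin{enumerate}
\item For every even lattice of signature $(2,n)$ and every index $(\beta,m)$, the series $P_{\beta,m}(\tau,s)$ and $E_{\beta,m}(z,s)$ continue meromorphically to $s\in\C$. Outside a discrete set of $s$ we have
\[
\Phi(z,P_{\beta,m}(\,\cdot\,,s))=E^*_{\beta,m}(z,s),
\]
and this function is real analytic on $\Gr\setminus H_{\beta,m}$.
\item Let $n\geq2$. For every congruence subgroup $\Gamma$ and every $X\in V$ with $m=Q(X)\neq0$ there are an even lattice $\Lambda\subset V$ and a set $\calS\subset\Lambda'/\Lambda$ such that $E_X^*(z,s)$ is the theta lift of $\sum_{\beta\in\calS}P_{\beta,m}(\tau,s)$, formed with $\Lambda$.
\item For $n=1$ the assertion of (2) is false, already for $\Gamma=\SL_2(\Z)$.
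\end{enumerate}
\end{theorem}

The limit formula needs two ingredients which are not visible in \cite{PSV}. The first is the parabolic part
\begin{equation}\label{eq parabolic part}
\calE_{\beta,m}(z,s)=\frac12\sum_{0\leq j<n/4}\ \sum_{\gamma\in I}b_j(\gamma,s)\,E^*_{\gamma,0}\Big(z,\frac n2-j-s\Big)+\kappa(s),
\end{equation}
where $I$ is the set of isotropic elements of $L'/L$. The functions $b_j(\gamma,s)$ and $\kappa(s)$ do not depend on $z$. They are given explicitly in \eqref{eq b} and \eqref{eq kappa}, and $\kappa(s)$ has at most a simple pole at $s=0$. For $n=1$ a correction of this kind also occurs in \cite{vP}.

The second is the finite-dimensional space $\calN$ spanned by the square-integrable eigenforms of $\Delta_k$ with eigenvalues $j(n/2-j)$, for integers $0\leq j<n/2$. For $n\leq2$ it is the space $M_{k,\rho}$ of holomorphic modular forms. For $n\geq3$ its elements have the form $v^{-k}\bar g$ with $g$ nearly holomorphic of weight $n/2-1$. We write $\pr$ for the orthogonal projection to $\calN$ with respect to the regularized inner product. The remaining notation is explained in Section \ref{sec prelim}.

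\begin{theorem}\label{thm KLF}
Let $L$ be any even lattice of signature $(2,n)$, and let $m\neq0$. At $s=0$ we have
\[
E^*_{\beta,m}(z,s)=\calE_{\beta,m}(z,s)+\calK_{\beta,m}(z)+O(s),
\]
with the following Kronecker limit functions $\calK_{\beta,m}$.
\begin{enumerate}
\item For every harmonic Maass form $f\in H^+_{k,\rho}$,
\[
\frac12\sum_{\beta\in L'/L}\sum_{m<0}c_f(\beta,m)\,\calK_{\beta,m}(z)=\Phi(z,f)-\Phi(z,\pr f).
\]
This determines $\calK_{\beta,m}$ for all $m<0$. If $f$ is weakly holomorphic with integral principal part, then $\Phi(z,f)=-4\log\|\Psi(z,f)\|$ for the Borcherds product $\Psi(z,f)$.
\item If $m>0$ and $n\geq2$, then $\calK_{\beta,m}=0$.
\item If $m>0$ and $n=1$, then $\calK_{\beta,m}(z)=\Phi(z,g_{\beta,m})$, where $g_{\beta,m}\in M_{1/2,\rho}$ is defined by $(g,g_{\beta,m})=-8\pi\sqrt m\,c_g(\beta,m)$ for all $g\in M_{1/2,\rho}$.
\end{enumerate}
\end{theorem}

Summing over $\beta\in\calS$ gives the limit formula of every individual series for $n\geq2$. In view of \cite{PSV} one might expect the Eisenstein series always to vanish at $s=0$, or at least to be holomorphic there. The answer depends on $n$ modulo $4$.

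\begin{theorem}\label{thm order}
\begin{enumerate}
\item If $n\equiv0,3\pmod4$, then all hyperbolic and elliptic Eisenstein series, averaged or individual, are holomorphic at $s=0$, with a value independent of $z$. For $n\equiv3\pmod4$ this value is $0$. For $n\equiv0\pmod4$ and $f\in H^+_{k,\rho}$ we have
\[
\sum_{\beta\in L'/L}\sum_{m<0}c_f(\beta,m)E_{\beta,m}(z,0)=\frac{c_f(0,0)}2 .
\]
\item For every $n\equiv1,2\pmod4$ there are both hyperbolic and elliptic Eisenstein series with poles of arbitrarily large order at $s=0$.
\end{enumerate}
\end{theorem}

Thus, for $4\mid n$, the weight of a Borcherds product is a regularized count of the vectors defining its divisor.

It remains to treat individual series for $n=1$. In Theorem \ref{thm Fuchsian} we continue $\Ehyp_c(z,s)$ for any cofinite group and any geodesic which is closed or joins two cusps, and we expand it at $s=0$ up to $O(s^3)$. This includes the second order coefficient asked for in \cite{PSV}, Remark 5.7, which Matsusaka \cite{Mat} computed for closed geodesics on the modular surface. For the groups considered in \cite{PSV} the leading terms are as follows.

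\begin{theorem}\label{thm Gamma0}
Let $N$ be squarefree with $r\geq2$ prime factors, and let $\Gamma=\Gamma_0(N)/\{\pm1\}$. Put
\[
\eta_N(z)=\prod_{a\mid N}\eta(az)^{\mu(a)},\qquad A_N=48\prod_{p\mid N}\frac1{2(p-1)\log p}.
\]
If $c$ is closed or joins two cusps, and $w$ is any point, then
\begin{align*}
\Ehyp_c(z,s)&=A_N\log|\eta_N(z)|\int^{\reg}_{\Gamma_c\backslash c}\log|\eta_N|\,d\ell\cdot s^{3-r}+O(s^{4-r}),\\
\Eell_w(z,s)&=\frac{2A_N}{|\Gamma_w|}\log|\eta_N(z)|\,\log|\eta_N(w)|\cdot s^{2-r}+O(s^{3-r}),
\end{align*}
where $d\ell$ is hyperbolic arc length. The leading coefficients are non-zero for some geodesic joining two cusps and for some CM point, respectively.
\end{theorem}

So the vanishing at $s=0$ of the averages in \cite{PSV} is in general not shared by their summands.

The proofs in \cite{PSV} rest on the Fourier expansion of $P_{\beta,m}(\tau,s)$ and on the fact that, for their lattices, this series becomes a harmonic Maass form at $s=0$. The latter is false in general. We expand $P_{\beta,m}$ instead into the Maass Poincar\'e series of \cite{Fay,Hej,Bru}, whose poles can be read off from the resolvent. Their functional equation produces the parabolic part, and their poles produce the projection to $\calN$. For non-positive even weight and multiplier systems without continuous spectrum, a special value of Selberg's series was decomposed earlier, by a different method, by Pribitkin \cite{Pri}.

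Section \ref{sec prelim} collects the notation and the results we quote. In Section \ref{sec Poincare} we continue Selberg's Poincar\'e series and evaluate it at $s=0$. Section \ref{sec lifts} contains the proof of Theorem \ref{thm lift}, and the other three theorems are proved in Section \ref{sec KLF}.

\section{Preliminaries}\label{sec prelim}

\subsection{Harmonic Maass forms}

Throughout we write $e(x)=e^{2\pi ix}$ and
\[
h=n/2,\qquad k=1-h,\qquad \lambda(s)=s(h-s).
\]
The Weil representation $\rho$ of $\Mp_2(\Z)$ acts on the orthonormal basis $(\e_\beta)$ of $\C[L'/L]$ through the standard generators by
\[
\rho(T)\e_\beta=e(Q(\beta))\e_\beta,\qquad \rho(S)\e_\beta=\frac{e(-k/4)}{\sqrt{|L'/L|}}\sum_{\gamma}e(-(\beta,\gamma))\e_\gamma .
\]
A smooth $\C[L'/L]$-valued function on the upper half-plane is called modular if it is invariant under the slash operator $|_{k,\rho}$. Its components at $\gamma$ and $-\gamma$ then agree. We put $\f_\beta=\e_\beta+\e_{-\beta}$. The Laplace operator $\Delta_k=-v^2(\partial_u^2+\partial_v^2)+ikv(\partial_u+i\partial_v)$ satisfies
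\begin{equation}\label{eq Laplace}
\Delta_k\big(v^se(m\tau)\big)=\lambda(s)\,v^se(m\tau)+4\pi ms\,v^{s+1}e(m\tau).
\end{equation}

As in \cite{BF}, the space $H^+_{k,\rho}$ consists of the modular $f$ with $\Delta_kf=0$ which differ from a finite sum $\sum_\beta\sum_{m\leq0}c_f(\beta,m)e(m\tau)\e_\beta$, the principal part, by a function decaying exponentially as $v\to\infty$. Let $\calF_T$ be the standard fundamental domain of $\SL_2(\Z)$ cut off at $v=T$. The regularized inner product is
\[
(f,g)^{\reg}=\lim_{T\to\infty}\int_{\calF_T}\langle f,g\rangle v^k\,\frac{du\,dv}{v^2}.
\]
Note that $v^\sigma$ is square-integrable at the cusp exactly if $\Re(\sigma)<h/2$.

\subsection{Spectral theory}\label{sec spectral}

We use the following classical facts, which hold in every weight.

(S1) The operator $\Delta_k$ is essentially self-adjoint and non-negative, and its domain contains all modular $f$ such that $f$ and $\Delta_kf$ are square-integrable. Its eigenspaces are finite-dimensional, and its kernel consists of holomorphic forms. If $\psi$ is a square-integrable eigenform with eigenvalue $\lambda$, then the raising operator $R_k=2i\partial_\tau+k/v$ satisfies $\|R_k\psi\|^2=(\lambda+k)\|\psi\|^2$. See \cite{Roe}.

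(S2) The Eisenstein series $P_{\gamma,0}(\tau,s)$, $\gamma\in I$, continue meromorphically to $\C$, and the constant term of $P_{\gamma,0}-v^s\f_\gamma$ is a multiple of $v^{h-s}$. The resolvent $\calR(s)=(\Delta_k-\lambda(s))^{-1}$, defined for $\Re(s)>h/2$ and $s\notin(h/2,h]$, continues meromorphically to $\C$ as an operator from modular functions with compact support modulo $\SL_2(\Z)$ to modular functions. See \cite{Roe}, \cite{Fay} and \cite{Hej}, Chapters 8 and 9.

Estimates for a meromorphic family $f(\tau,s)$ are understood for $v\geq1/2$, locally uniformly in $s$, and near a pole $s_0$ after multiplication by a power of $s-s_0$. By the maximum principle, no such factor is needed where the family is holomorphic. We call the family moderate if it is locally $O(v^A)$ for some $A$.

Suppose that $f(\tau,s)$ is a meromorphic family of $T$-invariant eigenfunctions with eigenvalue $\lambda(s)$, of polynomial growth for $\Re(s)\gg0$. By continuation, its Fourier term $f_l$ of index $l\neq0$ is a multiple of the decaying Whittaker function for all $s$. Since $W_{a,b}(x)\sim x^ae^{-x/2}$, we have $|f_l(v)|\leq2e^{-\pi|l|(v-v_0)}|f_l(v_0)|$ for $v\geq v_0$, with $v_0$ independent of $l$ and locally of $s$. Hence $f$ differs from its constant term by $O(e^{-\delta v})$ for some $\delta>0$. In particular, $P_{\gamma,0}$ is moderate.

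For an integer $j\geq0$ let $\calN_j$ be the space of square-integrable eigenforms with eigenvalue $\lambda(j)$. Thus $\calN=\sum_{0\leq j<h}\calN_j$. By (S1) we have $\calN_0=M_{k,\rho}$, and $\calN_j=0$ for $j>h$. If $n$ is even, then $\calN_j=\calN_{h-j}$ for $0\leq j\leq h$.

\begin{lemma}\label{lem N}
If $\psi\in\calN_j$ with $j\geq1$, then $v^k\bar\psi$ is nearly holomorphic, and $\psi$ has no Fourier terms of positive index.
\end{lemma}

\begin{proof}
The iterate $R^i\psi$ has weight $k+2i$ and eigenvalue $(j-i)(1-k-i-j)$. So (S1) gives $\|R^{i+1}\psi\|^2=(j+k+i)(1-j+i)\|R^i\psi\|^2$, and $R^j\psi=0$. This says that $(v^2\partial_\tau)^j(v^k\psi)=0$, that is, $v^k\bar\psi$ is a polynomial in $1/v$ with holomorphic coefficients. The term of index $l$ of $\psi$ is therefore $v^{-k}e(l\bar\tau)$ times a polynomial in $1/v$. For $l>0$ it is square-integrable only if it vanishes.
\end{proof}

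\subsection{Borcherds products}

The Siegel theta function
\[
\Theta(\tau,z)=v^h\sum_{X\in L'}e\big(Q(X_z)\tau+Q(X_{z^\perp})\bar\tau\big)\e_{X+L}
\]
is modular in $\tau$, and the regularized theta lift of \cite{Bor} is
\[
\Phi(z,f)=\CT_{t=0}\ \lim_{T\to\infty}\int_{\calF_T}\langle f(\tau),\Theta(\tau,z)\rangle v^{k-t}\,\frac{du\,dv}{v^2},
\]
where $\CT_{t=0}$ is the constant term at $t=0$ of the continuation from $\Re(t)\gg0$. Let $f_0(v)$ be the constant Fourier term of the $\e_0$-component of $f$. Separating the vector $X=0$, we have
\begin{equation}\label{eq split}
\Phi(z,f)=\Phi^1(z,f)+\CT_{t=0}\int_1^\infty f_0(v)v^{-1-t}\,dv
\end{equation}
with
\[
\Phi^1(z,f)=\int_{\calF_1}\langle f,\Theta\rangle v^{k-2}\,du\,dv+\int_1^\infty\!\!\int_0^1\langle f,\Theta-v^h\e_0\rangle v^{k-2}\,du\,dv .
\]
A term $v^\alpha$ of $f_0$ contributes $-1/\alpha$ to \eqref{eq split} if $\alpha\neq0$, and nothing if $\alpha=0$.

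If $f\in H^+_{k,\rho}$ is weakly holomorphic with integral principal part, then by \cite{Bor}, Theorem 13.3, there is a meromorphic modular form $\Psi(z,f)$ on $\Gr$ of weight $c_f(0,0)/2$ with $\Phi(z,f)=-4\log\|\Psi(z,f)\|$. Here $\|\cdot\|$ is the suitably scaled Petersson norm.

\section{Selberg's Poincar\'e series}\label{sec Poincare}

In this section we fix an index $(\beta,m)$ with $m\neq0$. We put $\eps=0$ if $m>0$ and $\eps=k$ if $m<0$. For a function $\phi$ which is $e(mu)$ times a function of $v$, let $\PP[\phi]$ be the series \eqref{eq P} with $v^se(m\tau)$ replaced by $\phi$. Suppose that $\phi=O(v^\sigma)$ for $v\leq2$, where $\sigma>(1+h)/2$. Comparison with an Eisenstein series shows that $\PP[\phi]$ converges absolutely and that
\begin{equation}\label{eq trivial}
\PP[\phi]=\phi\,\f_\beta+O(v^{h-\sigma}).
\end{equation}

\subsection{Kloosterman zeta functions}

We only need the Kloosterman zeta functions whose second index is zero. For $\gamma\in I$ and $\Re(w)>1$ they are given by
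\[
Z_\gamma(w)=e(-k/4)\sum_{c\geq1}c^{-2w}\sum_{d\in(\Z/c\Z)^*}e\Big(\frac{ma}c\Big)\big\langle\rho(\tilde M)^{-1}\f_\beta,\e_\gamma\big\rangle,
\]
where $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $\tilde M=(M,\sqrt{c\tau+d})$.

\begin{lemma}\label{lem Z}
The function $Z_\gamma(w)$ continues meromorphically to $\C$, with at most simple poles in $\Re(w)<0$. If $n$ is even, it is holomorphic at $w=1/2$.
\end{lemma}

\begin{proof}
For $k'\in k+2\Z$ let $E(\tau,w)$ be the Eisenstein series of weight $k'$ for $\rho$ formed with $v^{w-k'/2}\e_\gamma$. Substitute $M\mapsto-M^{-1}$ in the usual formula for its Fourier coefficients (see \cite{BK}, Section 3). Up to an entire factor without zeros, the coefficient of index $(\beta,m)$ becomes
\[
\frac{\overline{Z_\gamma(\bar w)}}{\Gamma(w\pm k'/2)}\,v^{-k'/2}\,W_{\pm k'/2,\,w-1/2}(4\pi|m|v),\qquad \pm=\sign(m).
\]
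So $Z_\gamma$ is meromorphic. Near a given point the gamma factor is finite and non-zero once $\pm k'$ is large, and it suffices to prove the two assertions for $E(\tau,w)$.

Choose $N$ divisible by $4$ such that $\rho$ is trivial on $\Gamma(N)$, which is lifted by the theta multiplier if $n$ is odd. Sum over $\Gamma(N)$ first. This writes the components of $E$ as linear combinations, with constant coefficients, of translates of the scalar Eisenstein series $E_\chi(\tau,w)$ of weight $k'$ at the cusp $\infty$ of $\Gamma_0(N)$, with Dirichlet characters $\chi$ modulo $N$. If $n$ is even and $k'\neq0$, then $L(2w,\chi)E_\chi(\tau,w)$ is entire (\cite{Miy}, Section 7.2). If $n$ is odd, then $L(4w-1,\chi^2)E_\chi(\tau,w)$ is holomorphic for $\Re(w)<1/2$ (\cite{Shi}, Propositions 1 and 3). Finally, a Dirichlet $L$-function, primitive or not, has only simple zeros in the open left half-plane and no zero at $1$.
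\end{proof}

\subsection{Maass Poincar\'e series}

We set
\[
\phi_s(\tau)=\frac{\Gamma(s+\eps)}{\Gamma(2s+k)}\,(4\pi|m|v)^s\,{}_1F_1(s;2s+k;4\pi mv)\,e(m\tau),\qquad F(\tau,s)=\PP[\phi_s].
\]
By \eqref{eq Laplace}, both are eigenfunctions of $\Delta_k$ with eigenvalue $\lambda(s)$. Of the two functions $e(m\tau)$ and $(4\pi|m|v)^{-k}e(m\bar\tau)$, let $e^+$ be the one which grows and $e^-$ the one which decays as $v\to\infty$. By the asymptotics of Kummer's function, our normalization gives $\phi_s\sim e^+$ independently of $s$.

If $\psi$ is a square-integrable eigenform, its Fourier term of index $(\beta,m)$ is $(c+o(1))e^-$ for some $c\in\C$. We put
\[
B(\psi)=2(4\pi|m|)^h\,\bar c .
\]
Since $|e^+e^-|v^{k-2}$ is a multiple of $v^{-2}$, the product $(f,\psi)^{\reg}$ exists for all $f\in H^+_{k,\rho}$. Hence the projections $\pr f$ to $\calN$ and $\pr_jf$ to $\calN_j$ are defined. The next proposition is essentially classical (compare \cite{Fay,Hej}). We prove it in the normalization we need.

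\begin{proposition}\label{prop F}
\begin{enumerate}
\item The function $F(\tau,s)$ continues meromorphically to $\C$, and
\[
F(\tau,s)=\phi_s\f_\beta+v^{h-s}\sum_{\gamma\in I}a_\gamma(s)\e_\gamma+O(e^{-\delta v})
\]
with
\begin{equation}\label{eq a}
a_\gamma(s)=\frac{2^{2-k}\pi(\pi|m|)^s\,\Gamma(s+\eps)}{(2s-h)\Gamma(s)\Gamma(s+k)}\,Z_\gamma(s+k/2).
\end{equation}
\item We have $F(\tau,s)=F(\tau,h-s)+\frac12\sum_{\gamma\in I}a_\gamma(s)P_{\gamma,0}(\tau,h-s)$.
\item If $\psi$ is a square-integrable eigenform with eigenvalue $\lambda$, then
\[
(\lambda-\lambda(s))\,(F(\,\cdot\,,s),\psi)^{\reg}=B(\psi)\qquad\text{for }\Re(s)>h/2.
\]
\item For real $s_0\geq h/2$ the function $(\lambda(s_0)-\lambda(s))F(\tau,s)$ is holomorphic at $s_0$. Its value is the element $\omega$ of the $L^2$-eigenspace of $\lambda(s_0)$ which satisfies $(\omega,\psi)=B(\psi)$ for all $\psi$ in this eigenspace.
\end{enumerate}
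\end{proposition}

\begin{proof}
For $m>0$ let $\phi^\sharp_s=\phi_s$. For $m<0$ let $\phi_s^\sharp=x^sU(s,2s+k,x)e(m\tau)$, where $U$ is Tricomi's function and $x=4\pi mv$ has argument $\pi$. In both cases $\phi^\sharp_s\sim e^+$ is an eigenfunction with eigenvalue $\lambda(s)$, and it is holomorphic for $\Re(s)>0$. The differences of $\phi_s$, $\phi_{h-s}$ and $\phi_s^\sharp$ solve the same second order equation in $v$ and are $o(e^+)$. So they decay exponentially.

Let $\Xi_s$ be the modular function which equals $\alpha(v)\phi^\sharp_s\f_\beta$ on the fundamental domain, where $\alpha$ is smooth, $\alpha=0$ for $v\leq2$ and $\alpha=1$ for $v\geq3$. Then $g_s=-(\Delta_k-\lambda(s))\Xi_s$ is supported in a fixed compact set. By \eqref{eq trivial}, $F-\Xi_s$ is square-integrable for $\Re(s)\gg0$, so
\begin{equation}\label{eq resolvent}
F(\,\cdot\,,s)=\Xi_s+\calR(s)g_s .
\end{equation}
Now (S2) gives the continuation, and Section \ref{sec spectral}, applied to $F-\phi_s\f_\beta$, gives the error term.

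For $\Re(s)\gg0$ the constant term is a multiple of $v^{h-s}$ by \eqref{eq trivial}. In the summands with $c\neq0$ we have $M\tau=a/c+O(1/v)$. So we may replace ${}_1F_1$ by $1$ and $e(mM\tau)$ by $e(ma/c)$, at the cost of $O(v^{h-\Re(s)-1})$. Formula \eqref{eq a} then follows from
\[
\int_\R\tau^{-k}|\tau|^{-2s}\,du=e(-k/4)\,2^{2-k-2s}\pi\,\frac{\Gamma(2s-h)}{\Gamma(s)\Gamma(s+k)}\,v^{h-2s}.
\]
This proves (1). By (1) and (S2), the difference of the two sides of (2) is $O(v^{\Re(s)})$. For non-real $s$ with $\Re(s)<0$ it is a square-integrable eigenform with a non-real eigenvalue, and hence zero.

For (3) we apply Green's formula on $\calF_T$. It gives
\[
(\lambda-\lambda(s))\int_{\calF_T}\langle F,\psi\rangle v^{k-2}\,du\,dv=T^k\int_0^1\big(\langle\partial_vF,\psi\rangle-\langle F,\partial_v\psi\rangle\big)\big|_{v=T}\,du .
\]
The constant term of $\psi$ is a multiple of some $v^\sigma$ with $\sigma<h/2$, so it contributes $O(T^{\sigma-\Re(s)})$. The term $\phi_s\f_\beta$ contributes $B(\psi)+o(1)$, and the rest is exponentially small. This proves (3). The same computation for $\Xi_{s_0}$ shows that $(g_{s_0},\psi)=B(\psi)$ if $\lambda=\lambda(s_0)$.

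Finally, let $s\to s_0$ along the ray $s_0+e^{\pi i/4}\R_{>0}$. Then $\lambda(s)$ approaches $\lambda(s_0)$ non-tangentially to the real axis, also for $s_0=h/2$. By the spectral theorem, the operators $(\lambda(s_0)-\lambda(s))\calR(s)$ stay bounded and converge strongly to the projection onto the eigenspace of $\lambda(s_0)$. By \eqref{eq resolvent}, the meromorphic function in (4) therefore tends to $\omega$ along the ray, locally in $L^2$. This proves (4).
\end{proof}

Let $m<0$. Then $B$ vanishes on $\calN_0=M_{k,\rho}$, so $F(\tau,s)$ is holomorphic at $s=h$ by (4). We have $\phi_h=\big(1-\Gamma(h,4\pi|m|v)/\Gamma(h)\big)e(m\tau)$. Hence $F_{\beta,m}=F(\,\cdot\,,h)$ lies in $H^+_{k,\rho}$ and has principal part $e(m\tau)\f_\beta+\sum_\gamma a_\gamma(h)\e_\gamma$. Letting $s\to h$ in (3), we obtain
\begin{equation}\label{eq prF}
\pr_0F_{\beta,m}=0,\qquad \lambda(j)\,(F_{\beta,m},\psi)^{\reg}=B(\psi)\quad\text{for }\psi\in\calN_j .
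\end{equation}

\subsection{Continuation to $s=0$}

With the Pochhammer symbol $(s)_j$ we define, for integers $j\geq0$,
\begin{equation}\label{eq C}
C_j(s)=\frac{(-\sign m)^j}{(4\pi|m|)^s}\cdot\frac{(s)_j\,(2s+2j-h)\,\Gamma(2s+j-h)}{j!\,\Gamma(s+j+\eps)}
\end{equation}
and
\begin{equation}\label{eq b}
b_j(\gamma,s)=C_j(s)a_\gamma(s+j)=\frac{2^{2-k-2s}\pi(-\pi m)^j\,\Gamma(2s+j-h)}{j!\,\Gamma(s)\,\Gamma(s+j+k)}\,Z_\gamma(s+j+k/2).
\end{equation}

\begin{lemma}\label{lem expansion}
Let $r_{J,s}=v^se(m\tau)-\sum_{j<J}C_j(s)\phi_{s+j}$. Then $r_{J,s}$ is the product of $v^{s+J}e(m\tau)$ with a function which is entire in $v$ and meromorphic in $s$. If $J>h$, this function is holomorphic and zero at $s=0$.
\end{lemma}

\begin{proof}
With $x=2s-h$ we have
\begin{equation}\label{eq term}
\frac{C_j(s)\phi_{s+j}}{v^se(m\tau)}=\frac{(s)_j\,(-4\pi mv)^j}{j!\,(x+j)_j}\,{}_1F_1(s+j;x+2j+1;4\pi mv).
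\end{equation}
Sum these power series in $v$ formally over all $j\geq0$. The constant coefficient is $1$, and for $i\geq1$ the coefficient of $(4\pi mv)^i$ is
\[
\frac{(s)_i}{i!}\sum_{j=0}^i(-1)^j\binom ij\frac{x+2j}{(x+j)_{i+1}} .
\]
The $j$-th summand equals $t_j-t_{j+1}$, where $t_j=(-1)^j\binom{i-1}{j-1}/(x+j)_i$ and $t_0=t_{i+1}=0$. So the formal sum is $1$. Consequently $r_{J,s}/(v^se(m\tau))$ has the same Taylor coefficients as the sum of \eqref{eq term} over $j\geq J$. For $j>h$ no denominator in \eqref{eq term} vanishes at $s=0$, while $(s)_j$ does.
\end{proof}

For $\Re(s)\gg0$ the lemma gives
\begin{equation}\label{eq P via F}
P_{\beta,m}(\tau,s)=\sum_{j<J}C_j(s)F(\tau,s+j)+\PP[r_{J,s}],
\end{equation}
and the last series converges for $\Re(s)+J>(1+h)/2$. As $J$ is arbitrary, Proposition \ref{prop F} (1) and \eqref{eq trivial} yield the following.

\begin{proposition}\label{prop P}
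The series $P_{\beta,m}(\tau,s)$ continues meromorphically to $\C$, and $P_{\beta,m}-v^se(m\tau)\f_\beta$ is moderate. For large $J$ the constant term of its $\e_0$-component is
\begin{equation}\label{eq constant term}
\sum_{j<J}b_j(0,s)v^{h-j-s}+O(v^{h-J-\Re(s)}).
\end{equation}
\end{proposition}

We now remove the constant terms which are too large at $s=0$, by setting
\begin{equation}\label{eq tilde P}
\widetilde P_{\beta,m}(\tau,s)=P_{\beta,m}(\tau,s)-\frac12\sum_{0\leq j<h/2}\ \sum_{\gamma\in I}b_j(\gamma,s)P_{\gamma,0}(\tau,h-j-s).
\end{equation}
Put $F_j(\tau,s)=F(\tau,h-j-s)$ for $j<h/2$ and $F_j(\tau,s)=F(\tau,j+s)$ for $j\geq h/2$. Fix $J>h+1$. Near $s=0$, equation \eqref{eq P via F} and Proposition \ref{prop F} (2) give
\begin{equation}\label{eq tilde P via F}
\widetilde P_{\beta,m}(\tau,s)=\sum_{j<J}C_j(s)F_j(\tau,s)+\PP[r_{J,s}].
\end{equation}

\begin{theorem}\label{thm P at 0}
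Every term of \eqref{eq tilde P via F} is holomorphic at $s=0$, and
\[
\widetilde P_{\beta,m}(\tau,0)=\begin{cases}F_{\beta,m}-\pr F_{\beta,m},&\text{if }m<0,\\ 0,&\text{if }m>0\text{ and }n\geq2,\\ g_{\beta,m},&\text{if }m>0\text{ and }n=1.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $D_j(s)=\lambda(j)-\lambda(j+s)=s(s+2j-h)$. We apply Proposition \ref{prop F} (4) with $s_0=\max(j,h-j)$. It shows that $D_jF_j$ is holomorphic at $s=0$, and that its value is the element $\omega_j\in\calN_j$ representing $B$. For $j>h$ we have $\omega_j=0$ and $C_j(0)=0$, so these terms vanish at $s=0$. The same holds for $\PP[r_{J,s}]$ by Lemma \ref{lem expansion}. It remains to consider $0\leq j\leq h$.

Let $m<0$. Put $\vartheta=1$ for odd $n$ and $\vartheta=1/2$ for even $n$. For $j<h$ the quotient $\Gamma(2s+j-h)/\Gamma(s+j+1-h)$ tends to $\vartheta/(j-h)$ as $s\to0$. Hence $C_0(0)=\vartheta$. For even $n$ we also have $C_h(0)=1/2$. So the terms with $j\in\{0,h\}$ together contribute $F_{\beta,m}$. For $0<j<h$ we find
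\[
C_j(s)=-\frac{\vartheta\,s(2s+2j-h)}{\lambda(j)}\,(1+O(s)),
\]
and $\omega_j=\lambda(j)\pr_jF_{\beta,m}$ by \eqref{eq prF}. Therefore $C_jF_j=(C_j/D_j)\,D_jF_j$ is holomorphic at $s=0$. Its value is $-\vartheta\pr_jF_{\beta,m}$ if $j\neq h/2$, and $-\pr_jF_{\beta,m}$ if $j=h/2$. For odd $n$ the eigenvalues $\lambda(j)$ are distinct. For even $n$ each occurs twice, except for $\lambda(h/2)$. In both cases the projection to each eigenspace is subtracted exactly once. Since $\pr_0F_{\beta,m}=0$, the sum is $F_{\beta,m}-\pr F_{\beta,m}$.

Let $m>0$. Then
\[
C_j(s)=\frac{(-1)^j(2s+2j-h)\Gamma(2s+j-h)}{(4\pi m)^s\,j!\,\Gamma(s)} .
\]
If $n=1$, only $j=0$ remains, and $C_0/D_0$ tends to $-2\sqrt\pi$. The value $-2\sqrt\pi\,\omega_0$ equals $g_{\beta,m}$, because $B(g)=2\sqrt{4\pi m}\,\overline{c_g(\beta,m)}$ on $M_{1/2,\rho}$.

Now let $n\geq2$. Then $M_{k,\rho}$ contains only constants. Together with Lemma \ref{lem N}, this gives $\omega_j=0$ for all $j$. So $F_j$ is holomorphic at $s=0$ for $j\neq h/2$, and $F_{h/2}$ has at most a simple pole.

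We exclude this pole. Suppose that $h/2$ is an integer, and let $\psi$ be the residue of $F(\tau,s)$ at $s=h/2$. At this point $\phi_s$ is holomorphic. So is $a_\gamma(s)$, by Lemma \ref{lem Z} and because $\Gamma(s+k)$ has a pole. By Proposition \ref{prop F} (1), the eigenform $\psi$ decays exponentially. Hence it lies in $\calN_{h/2}$ and has no term of index $m$. The function $(F(\,\cdot\,,s),\psi)^{\reg}$ is thus meromorphic on $\C$, with residue $(\psi,\psi)$ at $h/2$. It vanishes identically by Proposition \ref{prop F} (3), so $\psi=0$.

All $F_j$ are therefore holomorphic at $s=0$. For odd $n$ we have $C_j(0)=0$. For even $n$ we have
\[
C_j(0)=\frac{(-1)^h(2j-h)}{2\,j!\,(h-j)!}=-C_{h-j}(0)
\]
and $F_j(\tau,0)=F_{h-j}(\tau,0)$, so the terms cancel.
\end{proof}

\section{Eisenstein series as theta lifts}\label{sec lifts}

\subsection{Averaged series}

\begin{lemma}\label{lem Phi1}
Let $f(\tau,s)$ be a meromorphic family of modular functions such that $f-v^se(m\tau)\f_\beta$ is moderate. Then $\Phi^1(z,f(\,\cdot\,,s))$ is real analytic on $\Gr\setminus H_{\beta,m}$ and meromorphic in $s$. Wherever $f$ is holomorphic, it is holomorphic and given by its defining integrals.
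\end{lemma}

\begin{proof}
The integral over the compact set $\calF_1$ has these properties. So does the integral of the moderate part, as $\Theta-v^h\e_0$ decays exponentially. What remains is
\[
2\int_1^\infty\sum_{X\in L_{\beta,m}\setminus\{0\}}e^{-4\pi vQ(X_z)}\,v^{s-1}\,dv .
\]
Here $2Q(X_z)-m$ is the value at $X$ of the positive definite majorant of $Q$ attached to $z$, and $Q(X_z)>0$ for $z\notin H_{\beta,m}$. So the sum decays exponentially and the integral is entire. All estimates persist for $z$ in a small complex neighbourhood of a given point, which gives the real analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lift} (1)]
Lemma \ref{lem Phi1} applies to $P_{\beta,m}$ by Proposition \ref{prop P} if $m\neq0$, and by Section \ref{sec spectral} if $m=0$. For $m\neq0$ and $\Re(s)>h+1-J$, the last term of \eqref{eq split} is, by \eqref{eq constant term}, the sum of a convergent integral and
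\begin{equation}\label{eq poles}
\sum_{j<J}\frac{b_j(0,s)}{s+j-h}.
\end{equation}
For $m=0$ it is $-2\delta_{\beta,0}/s+c(s)/(s-h)$, where $c(s)$ is the coefficient of $v^{h-s}\e_0$. So the lift is given by a meromorphic function on $\C$.

For $\Re(s)\gg0$ we unfold as in \cite{PSV}, Theorem 4.3. The summands of \eqref{eq P} with non-zero lower left entry need no regularization by \eqref{eq trivial}, and $\Theta=O(v^{-1})$ as $v\to0$. After integration over $u$ the lift becomes
\[
2\int_0^1\sum_{X\in L_{\beta,m}}e^{-4\pi vQ(X_z)}v^{s-1}dv+2\CT_{t=0}\int_1^\infty\sum_{X\in L_{\beta,m}}e^{-4\pi vQ(X_z)}v^{s-1-t}dv .
\]
The vector $X=0$, if present, contributes $2/s-2/s=0$. Every other vector contributes $2\Gamma(s)(4\pi Q(X_z))^{-s}$.
\end{proof}

\subsection{Individual series}

Let $\bG=\Spin(V)$. A congruence subgroup of $O(V)$ is a subgroup which contains, with finite index, the image of $\Gamma_K=\bG(\Q)\cap K$ for some compact open subgroup $K\subset\bG(\Af)$. We show that for $n\geq2$ its orbits are defined by congruence conditions. The use of strong approximation for such a purpose is familiar from the theory of integral points on homogeneous varieties, compare \cite{BR}.

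\begin{proof}[Proof of Theorem \ref{thm lift} (2)]
Let $\Omega$ be the quadric $Q=m$, and let $\bH=\Spin(X^\perp)$ be the stabilizer of $X$. As $n\geq2$, the space $X^\perp$ is indefinite of dimension at least $3$. Therefore the spinor norm maps $SO(X^\perp)$ onto $\Q^*/\Q^{*2}$ (\cite{OM}, 101:8), and $\bH(\Q)$ is dense in $\bH(\Af)$ (\cite{PR}, Theorem 7.12). By the first fact and Witt's theorem, $\bG(\Q)$ acts transitively on $\Omega(\Q)$.

We claim that $\Gamma_KX=\Omega(\Q)\cap KX$. Let $Y=gX=xX$ with $g\in\bG(\Q)$ and $x\in K$. Then $g^{-1}x\in\bH(\Af)$, so $g^{-1}x=g'x'$ with $g'\in\bH(\Q)$ and $x'\in K\cap\bH(\Af)$. The element $gg'=xx'^{-1}$ lies in $\Gamma_K$ and maps $X$ to $Y$, which proves the claim.

The orbit $\Gamma X$ is a finite union of orbits $\Gamma_KX_i$. Hence $\Gamma X=\Omega(\Q)\cap U$ with the compact set $U=\bigcup_iKX_i$. This set is open in $\Omega(\Af)$. Indeed, the orbit maps $\bG\to\Omega$ are smooth, so they are open on $\Q_p$-points. For almost all $p$ they are surjective on $\Z_p$-points by Lang's theorem and Hensel's lemma, since the stabilizers are connected.

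Being compact and open, $U$ satisfies $(U+\hat\Lambda)\cap\Omega(\Af)=U$ for every sufficiently small lattice $\Lambda\subset V$, where $\hat\Lambda=\Lambda\otimes\hat\Z$. We may assume that $\Lambda$ is even and that $U\subset\hat\Lambda'$. Let $\calS$ be the image of $U$ in $\hat\Lambda'/\hat\Lambda=\Lambda'/\Lambda$. Then $\Gamma X$ is the disjoint union of the sets $\Lambda_{\beta,m}$ with $\beta\in\calS$. Thus $E_X=\sum_{\beta\in\calS}E_{\beta,m}$, and part (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lift} (3)]
Identify $V$ with the space of rational binary quadratic forms, and let $X=[1,1,6]$, of discriminant $-23$. Fix $s$ with large real part. We show that $E_X(\,\cdot\,,s)$ is not even a finite linear combination of series $E_{\beta,m}(\,\cdot\,,s)$ attached to lattices $\Lambda\subset V$.

The form $[2,1,3]$ lies in the genus of $X$, and $X$ has an automorph of determinant $-1$. So the two forms are equivalent under $\SL_2(\Z/N\Z)$ for every $N$. Hence the $\SL_2(\Z)$-class of $[2,1,3]$ contains a form $X'\equiv X\pmod N$. The series $E_X$ is singular at the CM point of $X$, but not at that of $X'$.

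On the other hand, the singular part of $E_{\beta,m}$ at the CM point of $X$ is $Q(X_z)^{-s}\sum_t|t|^{-2s}$, where $t$ runs through the at most two rational numbers with $tX\in\Lambda_{\beta,m}$. If $N$ is sufficiently divisible, these numbers are the same for $X'$. So a finite linear combination is singular at both points or at neither.
\end{proof}

\section{Kronecker limit formulas}\label{sec KLF}

\subsection{The general formula}

We complete the definition \eqref{eq parabolic part} by setting
\begin{equation}\label{eq kappa}
\kappa(s)=\frac{C_h(s)a_0(h+s)-C_0(s)a_0(h-s)}s ,
\end{equation}
with $a_0$ and $C_j$ as in \eqref{eq a} and \eqref{eq C}, and with $C_h=0$ for odd $n$. The numerator is holomorphic at $s=0$ by Theorem \ref{thm P at 0}.

\begin{proof}[Proof of Theorem \ref{thm KLF}]
For small $s\neq0$, Theorem \ref{thm lift} (1) and \eqref{eq tilde P} give
\[
\Phi(z,\widetilde P_{\beta,m}(\,\cdot\,,s))=E^*_{\beta,m}(z,s)-\calE_{\beta,m}(z,s)+\kappa(s).
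\]
We split the left-hand side as in \eqref{eq split}. By Lemma \ref{lem Phi1} and Theorem \ref{thm P at 0}, the part $\Phi^1$ commutes with evaluation at $s=0$. By \eqref{eq tilde P via F}, the constant term of the $\e_0$-component of $\widetilde P_{\beta,m}$ is
\[
\sum_{j<h/2}C_j(s)a_0(h-j-s)\,v^{j+s}+\sum_{h/2\leq j<J}C_j(s)a_0(j+s)\,v^{h-j-s}+O(v^{h-J-\Re(s)}),
\]
and each term is holomorphic at $s=0$. The regularized integral of a term commutes with evaluation at $s=0$ unless the exponent of $v$ vanishes there, which happens only for $j=0$ and $j=h$. These terms contribute $\kappa(s)$ for $s\neq0$, and nothing for $s=0$. Hence
\[
E^*_{\beta,m}(z,s)-\calE_{\beta,m}(z,s)=\Phi(z,\widetilde P_{\beta,m}(\,\cdot\,,0))+O(s).
\]
Theorem \ref{thm P at 0} now gives (2) and (3), and for $m<0$ it gives
\[
\calK_{\beta,m}(z)=\Phi(z,F_{\beta,m}-\pr F_{\beta,m}).
\]
If $f\in H^+_{k,\rho}$, then
\begin{equation}\label{eq f}
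f-\frac12\sum_\beta\sum_{m<0}c_f(\beta,m)F_{\beta,m}
\end{equation}
is harmonic and bounded at the cusp. So it lies in $\calN_0$ and is annihilated by $1-\pr$. This proves (1).
\end{proof}

\begin{example}
Let $L$ be the even unimodular lattice of signature $(2,26)$ and $m=-1$. Then $F_{0,-1}=2/\Delta$, and $\Psi(z,1/\Delta)$ is Borcherds' form $\Phi_{12}$. The only square-integrable nearly holomorphic forms of weight $12$ for $\SL_2(\Z)$ are the multiples of $\Delta$, so $\calN=\C\,v^{12}\bar\Delta$. Moreover, $(1/\Delta,v^{12}\bar\Delta)^{\reg}$ is the volume $\pi/3$ of the fundamental domain. We obtain
\[
\calK_{0,-1}(z)=-8\log\|\Phi_{12}(z)\|-\frac{2\pi}{3(\Delta,\Delta)}\,\Phi(z,v^{12}\bar\Delta).
\]
The parabolic part involves $E^*_{0,0}(z,13-j-s)$ for $0\leq j\leq6$, and its coefficients are given by \eqref{eq b} with $Z_0(w)=2/\zeta(2w)$.
\end{example}

\subsection{The order at $s=0$}

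We first consider the terms of \eqref{eq parabolic part} and \eqref{eq tilde P} with $j+k/2<0$. For them the gamma factors in \eqref{eq b} together have a simple zero at $s=0$, so $b_j(\gamma,s)$ is holomorphic there by Lemma \ref{lem Z}. Further, $h-j>(1+h)/2$, so $P_{\gamma,0}(\tau,h-j-s)$ converges absolutely near $s=0$. By the proof of Theorem \ref{thm lift} (1), its lift has at most a simple pole at $s=0$.

\begin{proof}[Proof of Theorem \ref{thm order} (1)]
By Theorem \ref{thm lift} (2) it suffices to treat averaged series. If $n\equiv0,3\pmod4$, every integer $j<n/4$ satisfies $j+k/2<0$. By the above and Theorem \ref{thm P at 0}, the series $P_{\beta,m}(\tau,s)$ and all $b_j(\gamma,s)$ with $j\geq0$ are holomorphic at $s=0$. By Lemma \ref{lem Phi1} and \eqref{eq poles}, the function $E^*_{\beta,m}(z,s)$ is holomorphic at $s=0$ for odd $n$, and equals $b_h(0,0)/s+O(1)$ for even $n$. Dividing by $2(4\pi)^{-s}\Gamma(s)$, we obtain the values $0$ and $b_h(0,0)/2$.

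For $m<0$ the latter is $C_h(0)a_0(h)/2=c_{F_{\beta,m}}(0,0)/4$. As $k<0$, the form \eqref{eq f} vanishes, and the stated identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm order} (2)]
For $n=1$ the assertion follows from Theorem \ref{thm Gamma0}, which is proved below. Let $n\geq2$. Put $w_0=0$ if $n\equiv2\pmod4$ and $w_0=1/4$ if $n\equiv1\pmod4$. Then $j_0=w_0-k/2$ is the largest integer below $h/2$. Fix a non-square integer $m$ of either sign. Let $N$ be a product of $r$ distinct odd primes $p$ with $\left(\frac mp\right)=-1$, and let $L=\Z^{n+2}$ with
\[
Q=x_1x_2+Nx_3x_4-x_5^2-\dots-x_{n+2}^2 .
\]
We show that the order of the pole of $E_{0,m}(z,s)$ at $s=0$ is at least $r-O(1)$, where the constant depends only on $n$ and $m$.

First we compute $Z_0(w)$ for $\beta=0$. Shintani's formula for the coefficients of $\rho$ (\cite{Bru}, Proposition 1.1) gives
\[
Z_0(w)=\frac2{\sqrt{|L'/L|}}\sum_{c\geq1}\frac{S_N(c)}{c^{2w+1+h}},\qquad
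S_N(c)=\sum_{a\in(\Z/c\Z)^*}\ \sum_{X\in L/cL}e\Big(\frac{a(m-Q(X))}c\Big).
\]
The function $S_N$ is multiplicative, and summing over $x_3,x_4$ shows that $S_N(c)=\gcd(c,N)S_1(c)$. Let $p\mid N$. The inner sum in $S_1(p^\nu)$ is $e(am/p^\nu)$ times a product of Gauss sums depending only on $a$ modulo $p$. As $p\nmid m$, we get $S_1(p^\nu)=0$ for $\nu\geq2$. With the quadratic Gauss sum $g$ modulo $p$, which satisfies $g^4=p^2$, we have
\[
S_1(p)=p^2g^{n-2}\sum_{a\in(\Z/p\Z)^*}\Big(\frac ap\Big)^{n}e\Big(\frac{am}p\Big)=-p^{1+h+2w_0}.
\]
Hence $Z_0(w)$ arises from the corresponding function for $N=1$, which is not identically zero, by multiplication with
\[
\frac1N\prod_{p\mid N}\frac{1-p^{1+2w_0-2w}}{1-p^{2w_0-2w}} .
\]
By \eqref{eq b}, the function $b_{j_0}(0,s)$ has a pole of order $r-O(1)$ at $s=0$.

Next we show that this pole survives the lift. For $y\geq1$ let $z_y$ be the plane spanned by $(y,y^{-1},0,\dots,0)$ and $(0,0,1,1,0,\dots,0)$. Its majorant is $\frac12(x_1^2/y^2+y^2x_2^2)$ plus a fixed positive definite form in the other variables. We claim that
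\begin{equation}\label{eq cusp}
\lim_{y\to\infty}y^{-2\sigma}E^*_{\gamma,0}(z_y,\sigma)=4\,\delta_{\gamma,0}\,\pi^{-\sigma}\Gamma(\sigma)\zeta(2\sigma),
\end{equation}
locally uniformly for $\Re(\sigma)>h/2$ outside a discrete set. Note that $h/2\geq1/2$.

To see this, apply \eqref{eq split} to $P_{\gamma,0}(\tau,\sigma)$. The last term does not depend on $y$, and the integral over $\calF_1$ is $O(y)$. For $v\geq1$, the vectors not of the form $(l,0,\dots,0)$ contribute $O(ye^{-\delta v})$ to $\Theta$, and hence $O(y)$ to the lift. The remaining vectors give
\[
\int_1^\infty\big(2\delta_{\gamma,0}v^\sigma+O(v^{h-\Re(\sigma)})\big)\sum_{l\neq0}e^{-\pi vl^2/y^2}\,\frac{dv}v .
\]
Choose $\sigma'$ with $h/2<\sigma'<\Re(\sigma)$. Dropping the error term and extending the integral to $(0,\infty)$ changes it by at most a constant times $\int_0^\infty v^{\sigma'-1}\sum_{l\neq0}e^{-\pi vl^2/y^2}dv=O(y^{2\sigma'})$. This proves \eqref{eq cusp}.

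Suppose now that $s^dE^*_{0,m}(z,s)$ is holomorphic at $s=0$ for all $z\notin H_{0,m}$, where $d\geq1$. The terms of \eqref{eq parabolic part} with $j<j_0$ satisfy $j+k/2<0$. So they have at most simple poles, as does $\kappa(s)$. By Theorem \ref{thm KLF}, the function
\[
s^d\sum_{\gamma\in I}b_{j_0}(\gamma,s)E^*_{\gamma,0}(z,\sigma),\qquad\sigma=h-j_0-s,
\]
is holomorphic on a disc about $0$ which does not depend on $z$. By continuity this holds for all $z\in\Gr$. Put $z=z_y$, multiply by $y^{-2\sigma}$ and let $y\to\infty$. By \eqref{eq cusp} we have uniform convergence on a small circle about $0$, and hence inside it. It follows that $s^db_{j_0}(0,s)$ is holomorphic at $0$, so $d\geq r-O(1)$.
\end{proof}

\subsection{Individual series on the upper half-plane}

Let $\Gamma\subset\PSL_2(\R)$ be a cofinite Fuchsian group. From now on $z$ and $w$ denote points of the upper half-plane. The resolvent kernel of $\Gamma$ is
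\[
G_s(z,w)=\frac1{2\pi}\sum_{M\in\Gamma}\mathcal Q_{s-1}(\cosh d(Mz,w)),\qquad(\Re(s)>1),
\]
with the Legendre function
\begin{equation}\label{eq Legendre}
\mathcal Q_{s-1}(x)=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+1/2)}(2x)^{-s}\,{}_2F_1\Big(\frac s2,\frac{s+1}2;s+\frac12;x^{-2}\Big).
\end{equation}
We recall its properties from \cite{Fay} and \cite{Hej}, Chapter 8. It continues meromorphically to $\C$, has residue $1/\mathrm{vol}$ at $s=1$, where $\mathrm{vol}$ is the covolume of $\Gamma$, and satisfies
\begin{equation}\label{eq G}
G_s(z,w)=G_{1-s}(z,w)+\frac1{2s-1}\sum_{\mathfrak p}\Epar_{\mathfrak p}(z,s)\Epar_{\mathfrak p}(w,1-s).
\end{equation}
Here $\mathfrak p$ runs through the cusps, and $\Epar_{\mathfrak p}$ is the usual Eisenstein series. If $\sigma_{\mathfrak p}$ is a scaling matrix and $y=\Im(\sigma_{\mathfrak p}^{-1}w)\to\infty$, then
\begin{equation}\label{eq G cusp}
G_s(z,w)=\frac{y^{1-s}}{2s-1}\Epar_{\mathfrak p}(z,s)+O(e^{-\delta y}),
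\end{equation}
with the uniformity described in Section \ref{sec spectral}.

Suppose that $c$ joins two cusps, and that a function on $c$ has the form $Cy^\alpha+O(e^{-\delta y})$ with $\alpha\neq0$ at each end. We define its integral $\int^{\reg}$ by giving $\int_T^\infty y^{\alpha}\,dy/y$ the value $-T^\alpha/\alpha$. For a closed geodesic, $\int^{\reg}$ is the ordinary integral. By \eqref{eq G cusp}, the regularized integral of $G_s(z,\,\cdot\,)$ is meromorphic in $s$. If $s^dG_s$ is holomorphic at $s=0$, then its regularized integral commutes with evaluation at this point.

\begin{theorem}\label{thm Fuchsian}
Let $c$ be a geodesic which is closed modulo $\Gamma$ or joins two cusps. Then $\Ehyp_c(z,s)$ converges for $\Re(s)>1$ and continues meromorphically to $\C$. At $s=0$ we have
\begin{align*}
\Ehyp_c(z,s)&=\frac{4\sqrt\pi\,\Gamma(s+1/2)}{\Gamma(s/2)^2}\int^{\reg}_{\Gamma_c\backslash c}G_s(z,w)\,d\ell(w)\\
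&\qquad-\frac{s^2}2\sum_{M\in\Gamma_c\backslash\Gamma}\arcsin^2\Big(\frac1{\cosh d(Mz,c)}\Big)+O(s^3).
\end{align*}
\end{theorem}

\begin{proof}
If $t$ is the arc length on $c$ measured from the point closest to $z$, then $\cosh d(z,w)=\cosh d(z,c)\cosh t$. We integrate \eqref{eq Legendre} termwise, using $\int_\R\cosh^{-a}t\,dt=\sqrt\pi\,\Gamma(\frac a2)/\Gamma(\frac{a+1}2)$ and the duplication formula. After unfolding we obtain
\[
\frac{4\sqrt\pi\,\Gamma(s+1/2)}{\Gamma(s/2)^2}\int_{\Gamma_c\backslash c}G_s(z,w)\,d\ell(w)=\sum_{j\geq0}\frac{(s/2)_j^2}{j!\,(s+1/2)_j}\Ehyp_c(z,s+2j).
\]
For real $s>1$ all terms are positive, and the left-hand side is finite by \eqref{eq G cusp}. This gives the convergence. The coefficients on the right are $O(j^{-3/2})$, locally uniformly in $s$. So solving for the term $j=0$ continues $\Ehyp_c$ to $\C$, strip by strip. At $s=0$ the terms with $j\geq1$ add up to
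\[
\frac{s^2}4\sum_{j\geq1}\frac{4^j}{j^2\binom{2j}j}\Ehyp_c(z,2j)+O(s^3),
\]
and it remains to use $\sum_{j\geq1}(2x)^{2j}j^{-2}\binom{2j}j^{-1}=2\arcsin^2x$ for $0\leq x\leq1$.
\end{proof}

The elliptic counterpart is due to von Pippich (\cite{vP}, Section 7). It reads
\begin{equation}\label{eq ell}
|\Gamma_w|\,\Eell_w(z,s)=\frac{2^{s+1}\sqrt\pi\,\Gamma(s+1/2)}{\Gamma(s)}\,G_s(z,w)+O(s^2).
\end{equation}
Indeed, by Pfaff's transformation the summands of the first term on the right are $x^{-s}{}_2F_1(\frac s2,\frac s2;s+\frac12;-x^{-2})=x^{-s}(1+O(s^2x^{-2}))$ with $x=\sinh d(Mz,w)$. The factors in front of $G_s$ in Theorem \ref{thm Fuchsian} and in \eqref{eq ell} are $\pi s^2+O(s^3)$ and $2\pi s+O(s^2)$, respectively.

\begin{proof}[Proof of Theorem \ref{thm Gamma0}]
By Theorem \ref{thm Fuchsian} and \eqref{eq ell}, both expansions follow once we show that
\begin{equation}\label{eq G pole}
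G_s(z,w)=\frac{A_N}\pi\log|\eta_N(z)|\,\log|\eta_N(w)|\cdot s^{1-r}+O(s^{2-r}).
\end{equation}
Let $E(z,s)$ be the Eisenstein series of $\SL_2(\Z)$. Then
\[
\Epar_\infty(z,s)=\prod_{p\mid N}(p^{2s}-1)^{-1}\sum_{a\mid N}\mu(N/a)a^sE(az,s).
\]
The Atkin--Lehner involutions $W_b$, $b\mid N$, permute the cusps simply transitively, and $W_b$ maps $E(az,s)$ to $E(abz/\gcd(a,b)^2,s)$. The characters of their group are $\chi_d(b)=\mu(\gcd(b,d))$ for $d\mid N$. With $E_{(d)}(z,s)=\sum_{a\mid N}\chi_d(a)E(az,s)$ we find
\[
\sum_{b\mid N}\chi_d(b)\Epar_\infty(W_bz,s)=E_{(d)}(z,s)\prod_{p\mid N}\big(1+\chi_d(p)p^s\big)^{-1}.
\]
By the orthogonality of characters, the sum over the cusps in \eqref{eq G} equals
\begin{equation}\label{eq diagonal}
2^{-r}\sum_{d\mid N}\frac{E_{(d)}(z,s)\,E_{(d)}(w,1-s)}{\prod_{p\mid N}(1+\chi_d(p)p^s)(1+\chi_d(p)p^{1-s})}.
\end{equation}
With $K(z)=\log(|\eta(z)|^4\Im(z))$ and a constant $C$, the classical Kronecker limit formula says that
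\[
E(z,s)=1+K(z)s+O(s^2),\qquad E(w,1-s)=-\frac3{\pi s}-\frac3\pi K(w)+C+O(s).
\]
The term $d=1$ of \eqref{eq diagonal} is therefore $-1/(\mathrm{vol}\cdot s)+O(1)$, and in \eqref{eq G} it cancels the pole of $G_{1-s}$. For $d>1$ the numerator is $O(s)$, and the order of vanishing of the denominator is the number of primes dividing $d$. So the terms with $1<d<N$ are $O(s^{2-r})$. As $r\geq2$, we have $\sum_{a\mid N}\mu(a)\log a=0$, and thus
\[
E_{(N)}(z,s)=4\log|\eta_N(z)|\cdot s+O(s^2),\qquad E_{(N)}(w,1-s)=-\frac{12}\pi\log|\eta_N(w)|+O(s).
\]
The denominator for $d=N$ is $s^r\prod_{p\mid N}(p-1)\log p+O(s^{r+1})$. This proves \eqref{eq G pole}.

CM points are dense and $|\eta_N|$ is not constant, so $\log|\eta_N(w)|\neq0$ for some CM point $w$. For the hyperbolic case choose a prime $q>N+1$ and a Dirichlet character $\chi$ modulo $q$ with kernel $\{\pm1\}$. It is even and primitive, and $\chi(p)\neq1$ for all $p\mid N$. We use
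\[
\log|\eta(x+iy)|=-\frac{\pi y}{12}-\sum_{l\geq1}\sigma_{-1}(l)\cos(2\pi lx)e^{-2\pi ly}.
\]
With the Gauss sum $g(\bar\chi)$ this gives, for $\Re(t)>1$,
\begin{multline*}
\int_0^\infty\sum_{a\bmod q}\bar\chi(a)\log\Big|\eta_N\Big(\frac aq+iy\Big)\Big|\,y^{t}\,\frac{dy}y\\
=-g(\bar\chi)(2\pi)^{-t}\Gamma(t)L(t,\chi)L(t+1,\chi)\prod_{p\mid N}(1-\chi(p)p^{-t}).
\end{multline*}
The continuation of the left-hand side to $t=0$ is the corresponding linear combination of the regularized integrals over the geodesics from $a/q$ to $\infty$. The right-hand side tends to $-g(\bar\chi)L'(0,\chi)L(1,\chi)\prod_{p\mid N}(1-\chi(p))\neq0$. So one of these integrals is non-zero.
\end{proof}

\begin{remark}
Let $N=pq$ and let $c$ be the imaginary axis. The same Mellin transform without the character is $-(2\pi)^{-t}\Gamma(t)\zeta(t)\zeta(t+1)(1-p^{-t})(1-q^{-t})$, so the regularized integral of $\log|\eta_N|$ over $c$ is $\frac12\log p\,\log q$. Theorem \ref{thm Gamma0} becomes
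\[
\Ehyp_c(z,s)=\frac6{\varphi(N)}\log|\eta_N(z)|\cdot s+O(s^2).
\]
This agrees with \cite{PSV}, Theorem 1.4, for discriminant $1$, where the average consists of a single term.
\end{remark}

\begin{thebibliography}{JKvP10}

\bibitem[BF04]{BF} J.~H. Bruinier and J. Funke. On two geometric theta lifts. \textit{Duke Math. J.}, 125:45--90, 2004.

\bibitem[BK03]{BK} J.~H. Bruinier and U. K\"uhn. Integrals of automorphic Green's functions associated to Heegner divisors. \textit{Int. Math. Res. Not.}, 2003:1687--1729, 2003.

\bibitem[Bor98]{Bor} R.~E. Borcherds. Automorphic forms with singularities on Grassmannians. \textit{Invent. Math.}, 132:491--562, 1998.

\bibitem[BR95]{BR} M. Borovoi and Z. Rudnick. Hardy--Littlewood varieties and semisimple groups. \textit{Invent. Math.}, 119:37--66, 1995.

\bibitem[Bru02]{Bru} J.~H. Bruinier. \textit{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}. Lecture Notes in Mathematics 1780. Springer, 2002.

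\bibitem[CJS21]{CJS} J. Cogdell, J. Jorgenson and L. Smajlovi\'c. Spectral construction of non-holomorphic Eisenstein-type series and their Kronecker limit formulas. arXiv:2101.09595, 2021.

\bibitem[Fay77]{Fay} J.~D. Fay. Fourier coefficients of the resolvent for a Fuchsian group. \textit{J. Reine Angew. Math.}, 293/294:143--203, 1977.

\bibitem[Hej83]{Hej} D.~A. Hejhal. \textit{The Selberg trace formula for $\PSL(2,\R)$, Vol. 2}. Lecture Notes in Mathematics 1001. Springer, 1983.

\bibitem[JKvP10]{JKP} J. Jorgenson, J. Kramer and A.-M. von Pippich. On the spectral expansion of hyperbolic Eisenstein series. \textit{Math. Ann.}, 346:931--947, 2010.

\bibitem[Kie21]{Kie} P. Kiefer. Orthogonal Eisenstein series and theta lifts. arXiv:2109.06603, 2021.

\bibitem[Kle24]{Kle} D.~C. Klein. \textit{Hyperbolic and elliptic Eisenstein series in $n$-dimensional hyperbolic space}. PhD thesis, Technische Universit\"at Darmstadt, 2024.

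\bibitem[Mat20]{Mat} T. Matsusaka. A hyperbolic analogue of the Rademacher symbol. arXiv:2003.12354, Appendix B, 2020.

\bibitem[Miy89]{Miy} T. Miyake. \textit{Modular forms}. Springer, 1989.

\bibitem[O'M63]{OM} O.~T. O'Meara. \textit{Introduction to quadratic forms}. Springer, 1963.

\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk. \textit{Algebraic groups and number theory}. Academic Press, 1994.

\bibitem[Pri09]{Pri} W. de Azevedo Pribitkin. Poincar\'e series and Eichler integrals. \textit{Illinois J. Math.}, 53:883--897, 2009.

\bibitem[Roe66]{Roe} W. Roelcke. Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I, II. \textit{Math. Ann.}, 167:292--337, 1966, and 168:261--324, 1967.

\bibitem[Sel65]{Sel} A. Selberg. On the estimation of Fourier coefficients of modular forms. In \textit{Proc. Sympos. Pure Math.} 8, pages 1--15. American Mathematical Society, 1965.

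\bibitem[Shi75]{Shi} G. Shimura. On the holomorphy of certain Dirichlet series. \textit{Proc. London Math. Soc. (3)}, 31:79--98, 1975.

\bibitem[V\"ol18]{Voe} F. V\"olz. \textit{Realizing hyperbolic and elliptic Eisenstein series as regularized theta lifts}. PhD thesis, Technische Universit\"at Darmstadt, 2018.

\bibitem[vP16]{vP} A.-M. von Pippich. A Kronecker limit type formula for elliptic Eisenstein series. arXiv:1604.00811, 2016.

\bibitem[vPSV17]{PSV} A.-M. von Pippich, M. Schwagenscheidt and F. V\"olz. Kronecker limit formulas for parabolic, hyperbolic and elliptic Eisenstein series via Borcherds products. arXiv:1702.06507, 2017.

\end{thebibliography}

\end{document}
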